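\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\aff}{\mathrm{aff}}

\begin{document}

\title[Gaudin's norm formula and affine permutations]
{Gaudin's norm formula for Hall--Littlewood polynomials and affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen recently proved that the Hall--Littlewood polynomials are orthogonal on the Bethe roots of the periodic $q$-boson model, with weights given by a Gaudin determinant. This note gives a shorter proof. The inner product is expanded as a sum over affine permutations $w$, in which every term is either $0$ or $t^{\ell(w)}$.
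\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Lieb and Liniger \cite{LL} diagonalized the Bose gas on a circle with repulsive contact interaction by the Bethe Ansatz, and Yang and Yang \cite{YY} obtained the Bethe roots as the minimizers of strictly convex functions. Gaudin conjectured that the Hessian determinants of these functions give the squared norms of the eigenfunctions, up to an explicit factor (see \cite[Chapter 4]{Gau}). Korepin \cite{Kor} proved the conjecture with the algebraic Bethe Ansatz.

The Bose gas has a lattice version \cite{vD06}, equivalent to the periodic $q$-boson model \cite{Kof}, whose eigenfunctions are Hall--Littlewood polynomials evaluated at Bethe roots. Van Diejen conjectured the analog of Gaudin's formula for this model in \cite{vD07} and recently proved it in \cite{vD26}, in the equivalent form of a discrete orthogonality relation. His proof, the only one known to us, has two stages. The first applies Poisson summation to replace the sum over the Bethe roots by a series of torus integrals. The second evaluates this series. It requires degree estimates in a family of gradings, explicit leading terms of the Hall--Littlewood polynomials and of certain twisted weights, the continuous orthogonality relation in three blocks of variables, and the $q$-Chu--Vandermonde sum.

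The purpose of this note is to prove the same theorem without any of the ingredients of the second stage. We keep the Poisson summation, but apply it to a function that is not symmetric. Its summation index then combines with the permutation in the definition of the Hall--Littlewood polynomial to form an affine permutation $w$. The corresponding integrand is a monomial times one simple factor for each of the $\ell(w)$ walls between the fundamental alcove and its image under $w$. Taking two inner products shows that its integral is $0$ or $t^{\ell(w)}$. Off the diagonal every term vanishes, and on the diagonal one is left with a count of permutations by inversions.

Section \ref{sec2} states the orthogonality relation (Theorem \ref{main:thm}) and derives the norm formula from it (Corollary \ref{dual:cor}). Section \ref{sec3} contains the whole proof, including the Poisson summation. About the Hall--Littlewood polynomials we use only that their defining formula gives a symmetric polynomial. Beyond calculus and Fourier series, we quote two textbook facts: the alcove is a fundamental domain for the affine permutations, and the generating function for inversions is the $t$-factorial.

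\begin{remark}
The use of Poisson summation along the Bethe map is taken from \cite{vD26}, where it is traced back to the trace formula of Berry and Tabor \cite{BT}. Lemma \ref{bethe:lem} and Proposition \ref{poisson:prp} below are versions of \cite[Lemma 3.2 and Proposition 3.3]{vD26}. Cancelling half of the weight function against one of the two polynomials is the usual first step towards the continuous orthogonality relation, cf.\ \cite[\S 10]{Mac00}. Our argument for the vanishing of individual terms is an affine, power series relative of the contour shifts used on the infinite line by Heckman and Opdam \cite{HO} and by Borodin, Corwin, Petrov and Sasamoto \cite{BCPS}.
\end{remark}

\begin{remark}
Sums of contour integrals indexed by affine permutations occur in the transition probabilities found by Liu, Saenz and Wang for particle systems on a ring. At time zero, their formula for the $q$-deformed zero range process \cite[Theorem 3]{LSW} evaluates a sum of the same shape as \eqref{expansion} below. The integrands are different, but the same product of $t$-factorials appears. We do not use that result.
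\end{remark}

\begin{note}
Throughout, $n$ and $m$ are positive integers, $N:=n+1$, and $-1<t<1$, with the convention $0^0=1$. We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product on $\mathbb{R}^N$ and $e_1,\dots,e_N$ for the standard basis, and we put $\mathbf{1}:=e_1+\cdots+e_N$ and $\bar{x}:=x-\frac1N\langle x,\mathbf{1}\rangle\mathbf{1}$. Permutations act by $(\sigma x)_j:=x_{\sigma^{-1}(j)}$.
\end{note}

\section{Main result}\label{sec2}

\subsection{Hall--Littlewood polynomials}
We regard the partitions that fit in an $n\times m$ rectangle as vectors with $N$ entries:
\begin{equation*}
\Lambda^{(n,m)}:=\{\lambda\in\mathbb{Z}^N\mid m\geq\lambda_1\geq\cdots\geq\lambda_N=0\}.
\end{equation*}
For $z=(z_1,\dots,z_N)$ let $z^\lambda:=z_1^{\lambda_1}\cdots z_N^{\lambda_N}$ and $z_\sigma:=(z_{\sigma(1)},\dots,z_{\sigma(N)})$. The \emph{Hall--Littlewood polynomial} is the symmetric polynomial \cite[Chapter III, \S 1]{Mac95}
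\begin{equation}\label{HL}
R_\lambda(z):=\sum_{\sigma\in S_N}C(z_\sigma)\,z^{\sigma\lambda},\qquad
C(z):=\prod_{1\leq j<k\leq N}\frac{1-tz_k/z_j}{1-z_k/z_j}.
\end{equation}
We also need the symmetric weight function and the $t$-factorial
\begin{equation}\label{weight}
\Delta(z):=\frac{1}{C(z)C(z^{-1})}=\prod_{j\neq k}\frac{1-z_k/z_j}{1-tz_k/z_j},
\qquad [r]!:=\prod_{l=1}^{r}\frac{1-t^l}{1-t}.
\end{equation}

\subsection{Morse function and Bethe roots}
For $\xi\in\mathbb{R}^N$ put
\begin{equation*}
U(\xi):=\frac m2\langle\xi,\xi\rangle+\sum_{j<k}\int_0^{\xi_j-\xi_k}v(\theta)\,\dd\theta,
\qquad
v(\theta):=\int_0^\theta\frac{(1-t^2)\,\dd\vartheta}{1+t^2-2t\cos\vartheta}.
\end{equation*}
Since $v'$ is the Poisson kernel, $v$ is odd, $v'>0$, and $v(\theta+2\pi)=v(\theta)+2\pi$. The gradient and the Hessian $H$ of $U$ are
\begin{subequations}
\begin{align}
\nabla U(\xi)_j&=m\xi_j+\sum_{k=1}^N v(\xi_j-\xi_k),\label{grad}\\
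H_{jk}(\xi)&=\Bigl(m+\sum_{l=1}^N v'(\xi_j-\xi_l)\Bigr)\delta_{jk}-v'(\xi_j-\xi_k).\label{hess}
\end{align}
\end{subequations}
For $u\in\mathbb{R}^N$ one has
\begin{equation*}
\langle H(\xi)u,u\rangle=m\langle u,u\rangle+\sum_{j<k}v'(\xi_j-\xi_k)(u_j-u_k)^2\geq m\langle u,u\rangle .
\end{equation*}
Hence, for every $b\in\mathbb{R}^N$, the function $U(\xi)-\langle b,\xi\rangle$ is strictly convex and tends to $+\infty$ at infinity, so it has exactly one critical point. Thus $\nabla U$ is a bijection of $\mathbb{R}^N$, and a diffeomorphism because $H$ is invertible. The \emph{Bethe root} $\xi_\nu$, for $\nu\in\Lambda^{(n,m)}$, is defined by
\begin{equation}\label{root}
\nabla U(\xi_\nu)=2\pi(\rho+\bar\nu),\qquad \rho:=\overline{(n,n-1,\dots,0)}.
\end{equation}
Equivalently, it is the minimizer of the Morse function $U(\xi)-2\pi\langle\rho+\bar\nu,\xi\rangle$.

\subsection{Affine orthogonality and the norm formula}
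For $i\in\mathbb{Z}/m\mathbb{Z}$, let $\mathrm{m}^{\aff}_i(\lambda)$ be the cardinality of
\begin{equation}\label{classes}
I_i(\lambda):=\{1\leq j\leq N\mid\lambda_j\equiv i \pmod m\},
\end{equation}
and define the weights
\begin{equation*}
\Delta^{\aff}(\xi):=\frac{m\,\Delta(e^{\ii\xi})}{N\det H(\xi)},
\qquad
\hat\Delta^{\aff}_\lambda:=\prod_{i\in\mathbb{Z}/m\mathbb{Z}}\frac{1}{[\mathrm{m}^{\aff}_i(\lambda)]!},
\end{equation*}
where $e^{\ii\xi}:=(e^{\ii\xi_1},\dots,e^{\ii\xi_N})$. The next two statements are Theorem 2.2 and Corollary 2.3 of \cite{vD26}.

\begin{theorem}[Affine Orthogonality Relation]\label{main:thm}
For all $\lambda,\kappa\in\Lambda^{(n,m)}$,
\begin{equation}\label{main}
\sum_{\nu\in\Lambda^{(n,m)}}R_\lambda(e^{\ii\xi_\nu})R_\kappa(e^{-\ii\xi_\nu})\,\Delta^{\aff}(\xi_\nu)
=\frac{\delta_{\lambda,\kappa}}{\hat\Delta^{\aff}_\lambda}.
\end{equation}
\end{theorem}

\begin{corollary}[Dual Relation and Norm Formula]\label{dual:cor}
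For all $\mu,\nu\in\Lambda^{(n,m)}$,
\begin{equation}\label{dual}
\sum_{\lambda\in\Lambda^{(n,m)}}R_\lambda(e^{\ii\xi_\mu})R_\lambda(e^{-\ii\xi_\nu})\,\hat\Delta^{\aff}_\lambda
=\delta_{\mu,\nu}\,\frac{N\det H(\xi_\mu)}{m\,\Delta(e^{\ii\xi_\mu})}.
\end{equation}
\end{corollary}

\begin{remark}
To deduce the corollary, let $M$ be the square matrix $[R_\lambda(e^{\ii\xi_\nu})]_{\lambda,\nu}$, and let $D$ and $\hat D$ be the diagonal matrices of the weights $\Delta^{\aff}(\xi_\nu)$ and $\hat\Delta^{\aff}_\lambda$. As $t$ is real, \eqref{main} reads $MDM^*=\hat D^{-1}$. So $M$ and $D$ are invertible and $M^*\hat DM=D^{-1}$, which is \eqref{dual}.
\end{remark}

\section{Proof of the orthogonality relation}\label{sec3}

\subsection{Preliminaries}
The hyperplane $E:=\mathbf{1}^\perp\subset\mathbb{R}^N$ contains the mutually dual lattices
\begin{equation*}
Q:=E\cap\mathbb{Z}^N\subset P:=\{\bar a\mid a\in\mathbb{Z}^N\},\qquad [P:Q]=N.
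\end{equation*}
We give the torus $T:=E/Q$ its invariant measure $\dd x$ of total mass $1$, and from now on we write $z=e^{2\pi\ii x}$ with $x\in E$. The characters of $T$ are the functions $z^\beta:=e^{2\pi\ii\langle\beta,x\rangle}$ with $\beta\in P$, so $\int_Tz^\beta\,\dd x=\delta_{\beta,0}$. Note that $z^a=z^{\bar a}$ for $a\in\mathbb{Z}^N$.

The group $W$ of \emph{affine permutations} consists of the maps
\begin{equation*}
w=(\sigma,\alpha):x\mapsto\sigma x+\alpha\qquad(\sigma\in S_N,\ \alpha\in Q).
\end{equation*}
A \emph{wall} is a hyperplane $\{x\in E\mid x_j-x_k=r\}$ with $j<k$ and $r\in\mathbb{Z}$. The group $W$ permutes the walls and contains the reflection in each of them. The closed alcove
\begin{equation*}
A:=\{x\in E\mid x_1\geq\cdots\geq x_N\geq x_1-1\}
\end{equation*}
is a fundamental domain \cite[\S 4.8]{Hum}:
\begin{equation}\label{fund}
\text{every $W$-orbit in $E$ contains exactly one point of $A$.}
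\end{equation}
Its interior $A^\circ$ consists of the points of $A$ that lie on no wall.

\subsection{The Bethe map and Poisson summation}
Put $L:=m+N$. We scale the \emph{Bethe map} and the Bethe roots as follows:
\begin{equation*}
\Phi(x):=\frac{\nabla U(2\pi x)}{2\pi L},\qquad x_\nu:=\frac{\xi_\nu}{2\pi}.
\end{equation*}
Then \eqref{root} becomes $\Phi(x_\nu)=(\rho+\bar\nu)/L$.

\begin{lemma}[Bethe Map]\label{bethe:lem}
The map $\Phi$ restricts to a diffeomorphism of $E$ that commutes with $W$. The Jacobian of this restriction is $J(x)=\det H(2\pi x)/(mL^n)$.
\end{lemma}

\begin{proof}
We know that $\Phi$ is a diffeomorphism of $\mathbb{R}^N$ with derivative $H(2\pi x)/L$. Since $v$ is odd, $\langle\Phi(x),\mathbf{1}\rangle=\frac mL\langle x,\mathbf{1}\rangle$, so $\Phi(E)=E$. The symmetric matrix $H$ satisfies $H\mathbf{1}=m\mathbf{1}$, so its restriction to $E$ has determinant $(\det H)/m$. By \eqref{grad}, $\Phi$ commutes with permutations, and for $\alpha\in Q$,
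\begin{equation*}
\Phi(x+\alpha)_j-\Phi(x)_j=\frac1L\Bigl(m\alpha_j+\sum_{k=1}^N(\alpha_j-\alpha_k)\Bigr)=\alpha_j.\qedhere
\end{equation*}
\end{proof}

In particular, $x_\nu\in E$, the Jacobian $J$ is $W$-invariant, and $\Phi$ induces a diffeomorphism of $T$.

\begin{proposition}[Poisson Summation]\label{poisson:prp}
If $f$ is a smooth $Q$-periodic function on $E$ that vanishes on all walls, then
\begin{equation}\label{poisson}
\frac mN\sum_{\nu\in\Lambda^{(n,m)}}\sum_{\sigma\in S_N}\frac{f(\sigma x_\nu)}{\det H(\xi_\nu)}
=\sum_{\alpha\in Q}\int_Tf(x)\,e^{2\pi\ii L\langle\alpha,\Phi(x)\rangle}\,\dd x.
\end{equation}
\end{proposition}

\begin{proof}
The function $h:=(f/J)\circ\Phi^{-1}$ is smooth on $T$, so its Fourier series converges absolutely. Average this series over the subgroup $G:=(L^{-1}P)/Q$, which has order $NL^n$. The character labeled by $\beta\in P$ is trivial on $G$ exactly when $\beta\in LQ$, so
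\begin{equation}\label{average}
\frac1{NL^n}\sum_{y\in G}h(y)=\sum_{\alpha\in Q}\int_Th(y)\,e^{2\pi\ii L\langle\alpha,y\rangle}\,\dd y.
\end{equation}
The substitution $y=\Phi(x)$ shows that the right-hand sides of \eqref{average} and \eqref{poisson} agree.

We compare the left-hand sides. If $y$ lies on a wall, then the reflection in that wall fixes $y$, hence also $\Phi^{-1}(y)$, and so $h(y)=0$. By \eqref{fund}, every other point of $L^{-1}P$ lies in the orbit of exactly one point of $A^\circ\cap L^{-1}P$. The latter points are the $\bar a/L$ with integers $L>a_1>\cdots>a_N=0$. Writing $a=(n,n-1,\dots,0)+\nu$ identifies them with the points $\Phi(x_\nu)$, $\nu\in\Lambda^{(n,m)}$. Each has coordinates that are distinct modulo $1$, so its $N!$ permutations are distinct in $T$. The elements of $G$ off the walls are therefore the points $\sigma\Phi(x_\nu)=\Phi(\sigma x_\nu)$, each listed once. At such a point $h$ equals $mL^nf(\sigma x_\nu)/\det H(\xi_\nu)$, as required.
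\end{proof}

\subsection{Expansion over affine permutations}
Fix $\lambda,\kappa\in\Lambda^{(n,m)}$ and take
\begin{equation*}
f(x):=\frac{R_\lambda(z)\,z^{-\kappa}}{C(z)}.
\end{equation*}
This function is smooth and vanishes on the walls, because $1/C(z)$ has these properties and $R_\lambda$ is a polynomial. Since $R_\lambda$ is symmetric and $1/C(z_\sigma)=\Delta(z)C(z_\sigma^{-1})$ by \eqref{weight}, we have
\begin{equation*}
\sum_{\sigma\in S_N}f(\sigma^{-1}x)=R_\lambda(z)\sum_{\sigma\in S_N}\frac{z^{-\sigma\kappa}}{C(z_\sigma)}
=R_\lambda(z)R_\kappa(z^{-1})\Delta(z).
\end{equation*}
So the left-hand side of \eqref{poisson} is that of \eqref{main}. Inserting the definition \eqref{HL} of $R_\lambda$ on the right-hand side of \eqref{poisson} gives
\begin{subequations}
\begin{equation}\label{expansion}
\sum_{\nu\in\Lambda^{(n,m)}}R_\lambda(e^{\ii\xi_\nu})R_\kappa(e^{-\ii\xi_\nu})\,\Delta^{\aff}(\xi_\nu)
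=\sum_{\alpha\in Q}\sum_{\sigma\in S_N}\int_TF_{(\sigma,\alpha)}(x)\,\dd x,
\end{equation}
where, for $w=(\sigma,\alpha)\in W$ and $x$ off the walls,
\begin{equation}\label{Fw}
F_w(x):=\frac{C(z_\sigma)}{C(z)}\,z^{\sigma\lambda-\kappa}\,e^{2\pi\ii L\langle\alpha,\Phi(x)\rangle}.
\end{equation}
\end{subequations}

We now describe $F_w$ geometrically. Let $\ell(w)$ be the number of walls that separate $A^\circ$ from $wA^\circ$. For each such wall, take the normal vector $\pm(e_j-e_k)$ that points to the side containing $wA^\circ$. This gives a list $\gamma_1,\dots,\gamma_{\ell(w)}$, possibly with repetitions. By construction,
\begin{equation}\label{separate}
\langle\gamma_i,wy-y'\rangle\geq0\quad\text{for all }y,y'\in A,
\end{equation}
and the inequality is strict if $y,y'\in A^\circ$. The partitions enter through the points
\begin{equation*}
y_\lambda:=\bar\lambda/m\in A,\qquad y_\kappa:=\bar\kappa/m\in A.
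\end{equation*}
Finally, we introduce the scattering factor
\begin{equation}\label{s}
s(\zeta):=\frac{t-\zeta}{1-t\zeta}=t-(1-t^2)\sum_{r\geq1}t^{r-1}\zeta^r\qquad(|\zeta|=1).
\end{equation}
The series converges absolutely, and $s(\zeta^{-1})=s(\zeta)^{-1}$.

\begin{lemma}[One Factor for Each Wall]\label{factor:lem}
For $w\in W$,
\begin{equation}\label{factor}
F_w(x)=z^\beta\prod_{i=1}^{\ell(w)}s(z^{\gamma_i}),\qquad\text{where}\quad\beta:=m(wy_\lambda-y_\kappa)\in P.
\end{equation}
\end{lemma}

\begin{proof}
Let $w=(\sigma,\alpha)$. For $j<k$, put $\epsilon_{jk}:=1$ if $\sigma^{-1}(j)>\sigma^{-1}(k)$ and $\epsilon_{jk}:=0$ otherwise. The function $c(\zeta):=(1-t\zeta)/(1-\zeta)$ satisfies $c(\zeta)/c(\zeta^{-1})=s(\zeta)^{-1}$, so
\begin{equation*}
\frac{C(z_\sigma)}{C(z)}=\prod_{j<k}s(z_j/z_k)^{-\epsilon_{jk}}.
\end{equation*}
Next, $e^{\ii v(\theta)}=-s(e^{\ii\theta})$, since the two sides agree at $\theta=0$ and have the same logarithmic derivative. As $v$ is odd, \eqref{grad} gives
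\begin{equation*}
e^{2\pi\ii L\langle\alpha,\Phi(x)\rangle}=z^{m\alpha}\prod_{j<k}\bigl(-s(z_j/z_k)\bigr)^{\alpha_j-\alpha_k}.
\end{equation*}
The signs cancel, because $\sum_{j<k}(\alpha_j-\alpha_k)=-2\sum_jj\alpha_j$ is even. Since $\beta=\sigma\bar\lambda+m\alpha-\bar\kappa$, we obtain
\begin{equation*}
F_w(x)=z^\beta\prod_{j<k}s(z_j/z_k)^{d_{jk}},\qquad d_{jk}:=\alpha_j-\alpha_k-\epsilon_{jk}.
\end{equation*}
The difference $x_j-x_k$ lies in $(0,1)$ on $A^\circ$, in $(-\epsilon_{jk},1-\epsilon_{jk})$ on $\sigma A^\circ$, and hence in $(d_{jk},d_{jk}+1)$ on $wA^\circ$. So exactly $|d_{jk}|$ separating walls belong to the pair $j<k$, all with normal $\gamma=\operatorname{sgn}(d_{jk})(e_j-e_k)$. Together they contribute $s(z^\gamma)^{|d_{jk}|}=s(z_j/z_k)^{d_{jk}}$ to the product in \eqref{factor}.
\end{proof}

\begin{lemma}[Value of Each Term]\label{term:lem}
For $w\in W$,
\begin{equation*}
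\int_TF_w(x)\,\dd x=\begin{cases}t^{\ell(w)}&\text{if }wy_\lambda=y_\kappa,\\0&\text{otherwise.}\end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
Expand each factor of \eqref{factor} by \eqref{s} and integrate term by term. A term can contribute only if its exponent vanishes, that is, if
\begin{equation*}
\beta+\sum_ir_i\gamma_i=0\qquad\text{with integers }r_i\geq0.
\end{equation*}
By \eqref{separate}, $\langle\gamma_i,\beta\rangle\geq0$ for all $i$. Pairing the equation with $\beta$ therefore gives $\langle\beta,\beta\rangle\leq0$, so $\beta=0$. Now pair it with $wy-y$, for any $y\in A^\circ$. The strict form of \eqref{separate} shows that all $r_i$ are zero. Hence the integral vanishes if $\beta\neq0$, and it is the product $t^{\ell(w)}$ of the constant terms if $\beta=0$.
\end{proof}

\subsection{Summing over the stabilizer}
If $\lambda\neq\kappa$, then $y_\lambda$ and $y_\kappa$ are distinct points of $A$, since $\lambda_N=\kappa_N=0$. By \eqref{fund} they lie in different orbits, so every term on the right-hand side of \eqref{expansion} vanishes. If $\lambda=\kappa$, then that side is the sum in the following lemma. This is the familiar Poincar\'e polynomial of a stabilizer in $W$, which we compute directly.

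\begin{lemma}[Poincar\'e Polynomial of the Stabilizer]\label{stab:lem}
For $\lambda\in\Lambda^{(n,m)}$,
\begin{equation*}
\sum_{\substack{w\in W\\ wy_\lambda=y_\lambda}}t^{\ell(w)}=\prod_{i\in\mathbb{Z}/m\mathbb{Z}}[\mathrm{m}^{\aff}_i(\lambda)]!\,.
\end{equation*}
\end{lemma}

\begin{proof}
The element $w=(\sigma,\alpha)$ fixes $y_\lambda$ exactly when $m\alpha=\lambda-\sigma\lambda$. Thus $w\mapsto\sigma$ is a bijection from the stabilizer onto the set of permutations that preserve each class $I_i(\lambda)$ in \eqref{classes}.

Choose a point $y_\lambda+u\in A^\circ$, with $u$ shorter than the distance from $y_\lambda$ to the walls that do not contain $y_\lambda$. If $w$ fixes $y_\lambda$, it sends this point to $y_\lambda+\sigma u$. So only walls through $y_\lambda$ can separate $A^\circ$ from $wA^\circ$. These walls correspond bijectively to the pairs $j<k$ that lie in a common class. For such a pair $u_j\neq u_k$, and the wall is separating exactly when
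\begin{equation*}
u_j-u_k\quad\text{and}\quad u_{\sigma^{-1}(j)}-u_{\sigma^{-1}(k)}
\end{equation*}
have opposite signs. If we order each class by the values $u_j$, then $\ell(w)$ is the total number of inversions of the restrictions of $\sigma^{-1}$ to the classes. The sum therefore factors over the classes, and each factor is given by $\sum_{\tau\in S_r}t^{\operatorname{inv}(\tau)}=[r]!$ \cite[\S 1.3]{Sta}.
\end{proof}

The right-hand side of \eqref{expansion} thus equals $\delta_{\lambda,\kappa}/\hat\Delta^{\aff}_\lambda$, and Theorem \ref{main:thm} is proved.\qed

\end{document}
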